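\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\vec{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\vAMP}{v_{\mathrm{AMP}}}
\newcommand{\Filter}{\mathsf{Filter}}
\newcommand{\Multiply}{\mathsf{Multiply}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
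\DeclareMathOperator{\Lip}{Lip}

\title{Optimal, nearly linear-time robust approximate message passing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately approximate message passing (AMP) can be simulated after an adversary overwrites an $\eps n\times\eps n$ principal minor of a symmetric $n\times n$ matrix with independent subgaussian entries.
Consider any separable AMP algorithm with a fixed number of iterations, whose denoisers are Lipschitz ($k=1$) or polynomials of degree at most $k$.
We recover its output on the uncorrupted matrix in time $O(n^2\log^4 n)$, with mean squared error $O(\eps\log^{k-1}\frac1\eps)$.
For every $k$ this error is optimal among polynomial-time algorithms, assuming that planted cliques of size $o(\sqrt n)$ are hard to detect.
With unlimited computation, we show unconditionally that the optimal error is $\Theta(\eps^2\log^{2k}\frac1\eps)$.
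\end{abstract}

\tableofcontents
\thispagestyle{empty}
\clearpage
\setcounter{page}{1}

\section{Introduction}

Approximate message passing (AMP) algorithms search for a constrained vector $v$ that makes $v^\top Xv$ large, where $X$ is a random symmetric matrix.
They alternate between multiplying by $X$ and applying a nonlinear ``denoiser'' to each coordinate.
Their behavior on random inputs can be computed exactly \cite{Bol14,BM11}, and this has led to sharp results for compressed sensing \cite{DMM09}, non-negative principal component analysis \cite{MR16}, and the Sherrington--Kirkpatrick model \cite{Mon21}.

These guarantees are fragile: altering a small submatrix of $X$ can change the output completely.
Ivkov and Schramm \cite{IS24} proposed the task of recovering the output of AMP on $X$ from a copy of $X$ in which an $\eps n\times \eps n$ principal minor has been overwritten, and they gave a semidefinite programming algorithm for it.
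In \cite{IS25} they gave a spectral algorithm that runs in time $O(\eps n^3\log n)$.
Its mean squared error is $O(\eps\log\frac1\eps)$ for Lipschitz denoisers, and $O(\eps\log^{k^T}\frac1\eps)$ for $T$ iterations with polynomial denoisers of degree $k$.
To our knowledge these are the best known bounds, and no matching lower bound was known.

In this paper we find the optimal error, including the power of the logarithm.
There turn out to be two answers, one for efficient algorithms and a nearly quadratically smaller one for inefficient algorithms.
We attain the first in time \emph{nearly linear in the size of the input}.

\subsection{Setup and definitions}

We work in the model of \cite{IS25}.
A \emph{Wigner matrix} is a symmetric $X\in\R^{n\times n}$ whose entries on and above the diagonal are i.i.d., have mean $0$ and variance $\frac1n$, and are $\frac{\sigma}{\sqrt n}$-subgaussian for a constant $\sigma$.
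We call it \emph{Gaussian} if the entries are $N(0,\frac1n)$.

\begin{definition}[AMP algorithm]\label{def:amp}
Fix $T$ and denoisers $f_t:\R^{t+1}\to\R$ for $0\le t<T$.
The AMP iterates on $X$ are $x^{(0)}=\one$ and
\[
x^{(t+1)}=Xf_t(x)-\sum_{s=1}^tB_{t,s}f_{s-1}(x),
\]
where $f_t(x)$ abbreviates the coordinate-wise application $f_t(x^{(0)},\dots,x^{(t)})$.
The sum is the \emph{Onsager correction}, whose coefficients are specified in Fact~\ref{fact:se}.
The output is $\vAMP(X)=x^{(T)}$.
The algorithm has \emph{order $k\ge1$} if its denoisers are polynomials of degree at most $k$, or if $k=1$ and they are Lipschitz.
\end{definition}

\begin{example}[non-negative PCA]
The denoisers $f_t(x)=\max(x^{(t)},0)$, used in \cite{MR16} to maximize $v^\top Xv$ over non-negative unit vectors, have order $1$.
\end{example}

\begin{definition}[Corruption and error]
A symmetric matrix $Y$ is an \emph{$\eps$-principal minor corruption} of $X$ if $Y-X$ is supported on $S\times S$ for some set $S$ with $|S|\le\eps n$.
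An estimator $\hat v$ \emph{achieves error $\rho$} if, for every (possibly randomized) rule that chooses such a $Y$ after seeing $X$,
\[
\tfrac1n\|\hat v(Y)-\vAMP(X)\|^2\le\rho\qquad\text{with probability }1-o(1).
\]
\end{definition}

Throughout, $\eps\in(0,\frac12]$ is fixed and $n\to\infty$.
The quantity $\frac1n\|\vAMP(X)\|^2$ converges to a constant.
When that constant is nonzero, our error is equivalent to the relative error used in \cite{IS25}.

\subsection{Results}

Our main result is an algorithm.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]\label{thm:intro}
For every AMP algorithm of order $k$ on a Wigner matrix, there is an estimator that runs in time $O(n^2\log^4n)$ and achieves error $O(\eps\log^{k-1}\frac1\eps)$.
\end{theorem}

For Lipschitz denoisers the error is $O(\eps)$, with no logarithm.
So if the output is rounded by a Lipschitz map, the normalized objective $\frac1nv^\top Xv$ changes by only $O(\sqrt\eps)$.
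For polynomial denoisers the exponent $k^T$ drops to $k-1$, which does not depend on the number of iterations.

If running time is no concern, much more accuracy is possible.

\begin{theorem}[The statistical rate]\label{thm:stat}
For every AMP algorithm of order $k$ on a Wigner matrix, some estimator achieves error $O(\eps^2\log^{2k}\frac1\eps)$.
Conversely, for every $k\ge1$ there are an AMP algorithm of order $k$ with $T=3$ and a constant $c>0$ such that, for Gaussian $X$ and all small $\eps$, no estimator achieves error $c\,\eps^2\log^{2k}\frac1\eps$.
\end{theorem}

The gap between these two theorems is explained by the planted clique problem.
Let $G(n,\frac12,p)$ be the graph obtained from $G(n,\frac12)$ by planting a clique that contains each vertex independently with probability $p$.

\begin{conjecture}[Planted clique]\label{conj:pc}
There is no constant $C$ with the following property: for every $\lambda>0$, some randomized test running in time $O(n^C)$ distinguishes $G(n,\frac12)$ from $G(n,\frac12,\lambda/\sqrt n)$, with both error probabilities at most $\frac13$ for all large $n$.
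\end{conjecture}

Letting $\lambda\to0$ slowly shows that this follows from the usual conjecture that polynomial-size circuits cannot detect planted cliques of size $o(\sqrt n)$.
It is a stronger assumption than hardness at size $n^{1/2-\Omega(1)}$.
The best known tests have exponent about $\log_2\frac1\lambda$ \cite{AKS98,KM26}.

\begin{theorem}[The computational rate]\label{thm:hard}
Assume Conjecture~\ref{conj:pc}.
For every $k\ge1$ there is an AMP algorithm of order $k$ with $T\le2$ for which the following holds when $X$ is Gaussian.
Fix $C$, and suppose that for each $\eps$ some estimator running in time $O(n^C)$ achieves error $\rho(\eps)$.
Then $\rho(\eps)=\Omega(\eps\log^{k-1}\frac1\eps)$ as $\eps\to0$.
\end{theorem}

\subsection{Discussion}

The closest earlier work is \cite{IS25}, from which we keep the ideas of clipping the iterates and of deleting rows at random according to spectral scores.
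More recently, Ivkov and Schramm \cite{IS26} treated matrices with a planted spike.
For two classes of Lipschitz iterations they obtain errors $O(\eps\log\frac1\eps)$ and $O(\eps\log^{2T+1}\frac1\eps)$ in time $O(\eps n^4)$.
Hopkins, Hua, Mohanty, Rajaraman and Steurer \cite{HHMRS26} make belief propagation robust in the sparse stochastic block model.
Those models differ from ours, and our theorems do not cover them.

Several of our tools have precedents.
Our row filter adapts the nearly linear-time filters of robust statistics \cite{DHL19}, in particular those that use the trace of a matrix power as a potential \cite{JLST21,DKKLT22,DKPP22}.
It is also standard there that nearly isotropic inliers permit a smaller error \cite{DK23}.
Our stability analysis is a cavity argument; see \cite{BHX23} for a leave-one-out analysis of uncorrupted AMP.
The statistical lower bound is an indistinguishability argument, as is \cite[Observation~1.11]{IS24} for a stronger adversary.
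The reduction behind Theorem~\ref{thm:hard} reshapes a planted signal by a linear map and then restores isotropy by adding noise, a device from Brennan and Bresler \cite{BB20}.

Some questions remain.
Our rates are sharp in $\eps$, but the constants depend on $T$ and on the denoisers, and we have not optimized them.
It would be interesting to find the sharp rates in the spiked model of \cite{IS26}.
It would also be interesting to base Theorem~\ref{thm:hard} on the hardness of cliques of size $n^{1/2-\Omega(1)}$.

\subsection{Technical overview}

\paragraph{Multiplying without losing a logarithm.}
The algorithm of \cite{IS25} cleans $Y$ once, by deleting $O(\eps n)$ rows and columns.
The deleted coordinates may be the largest ones of an iterate, and these carry squared norm about $\eps n\log\frac1\eps$.
We instead erase only the \emph{intersection} of a set of rows with a set of columns, and we choose these sets anew for each vector $h$ that we multiply.
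We group the columns by the size of the corresponding entry of $h$.
A group of $\delta n$ columns of $X$ is nearly an isometry, so there is little room to hide a corruption in it.
We use this to reduce the corruption in such a group to operator norm $O(\delta^{1/10})$, which more than pays for the large entries of $h$.
The result is an estimate of $Xh$ whose error is sparse and has squared norm $O(\eps n)$.

\paragraph{Errors are amplified only once.}
A clipped polynomial denoiser has Lipschitz constant about $\log^{(k-1)/2}\frac1\eps$, and a direct induction pays this factor in every iteration.
We show that a sparse error pays it only once.
Multiplication by $X$ spreads such an error over all coordinates, and from then on it feels only the average slope of the denoiser, which is $O(1)$.
The danger is that the next multiplication by $X$ focuses the error back onto its original support.
We prove that the Onsager correction cancels this echo, simultaneously for all sparse errors.
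The same stability lemma gives the upper bounds in Theorems~\ref{thm:intro} and~\ref{thm:stat}.

\paragraph{Lower bounds.}
For Theorem~\ref{thm:stat} we construct a change of a small minor that preserves the law of $X$ and moves the output as far as possible.
For Theorem~\ref{thm:hard}, the adversary takes about $\eps n/\log\frac1\eps$ rows whose sums have size $\sqrt{\log(1/\eps)}$ and makes them look typical.
An estimator with error $o(\eps\log^{k-1}\frac1\eps)$ must find most of these rows.
We build such a corruption from about $\sqrt n$ exchangeable planted cliques, one of which is the input to the reduction.

\section{AMP preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ for the Euclidean norm and the operator norm, and we set
\[
\|v\|_{L^p}=\Big(\frac1n\sum_i|v_i|^p\Big)^{1/p},\qquad \tau(A)=\frac1n\tr A,\qquad \omega(\delta)=\sqrt{\delta\log(e/\delta)}\quad(0<\delta\le1).
\]
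The normalization is by $n$ even for submatrices.
The constants $C,c>0$ may change from line to line and may depend on $\sigma$, $T$ and the denoisers, but never on $\eps$ or $n$.
A quantity is \emph{tame} if it is at most $C\log^C\frac1\eps$, and \emph{tiny} if it is at most $C\eps^c$.
The product of a tame and a tiny quantity is tiny.
We assume that $\eps$ is below a small constant; for larger $\eps$ our upper bounds hold for the estimator $\hat v=0$.
Running times count arithmetic operations, Gaussian samples and evaluations of the denoisers.

We use state evolution in the following form.
It is a consequence of the versions stated in \cite[Appendix~A]{IS25}; see \cite{BM11,BLM15,CL21,WZF24} for proofs.

\begin{fact}[State evolution]\label{fact:se}
For an AMP algorithm of order $k$ on a Wigner matrix, there is a vector $\gamma=(1,\gamma_1,\dots,\gamma_T)$, with $(\gamma_1,\dots,\gamma_T)$ centered Gaussian, such that the following holds with the Onsager coefficients $B_{t,s}=\E\,\partial_sf_t(\gamma_0,\dots,\gamma_t)$.
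For every continuous $\varphi$ with $|\varphi(u)|=O((1+\|u\|)^{2k})$,
\[
\frac1n\sum_{i=1}^n\varphi(x_i^{(0)},\dots,x_i^{(T)})\longrightarrow\E\,\varphi(\gamma)\quad\text{in probability.}
\]
\end{fact}

Our upper bounds apply equally to deterministic coefficients that converge to these values, such as the finite-$n$ expectations used in \cite{IS25}.

Let $R=C_R\sqrt{\log(1/\eps)}$ for a large constant $C_R$, and define the smooth clip
\[
\chi(u)=\int_0^u\min\{1,(2-|s|/R)_+\}\,ds.
\]
This function is the identity on $[-R,R]$ and is bounded by $2R$, and both $\chi$ and $\chi'$ are $1$-Lipschitz.
The \emph{clipped denoisers} are $g_t(u_0,\dots,u_t)=f_t(\chi(u_0),\dots,\chi(u_t))$.
They satisfy
\begin{equation}\label{eq:g}
|g_t|\le CR^k,\qquad \Lip(g_t)\le CR^{k-1},\qquad\text{and, for polynomial $f_t$,}\quad\Lip(\nabla g_t)\le CR^k.
\end{equation}

\begin{corollary}\label{cor:se}
With probability $1-o(1)$, for all $t<T$ we have $\|f_t(x)-g_t(x)\|_{L^2}\le\eps^2$ and $\|g_t(x)\|_{L^{12}}\le C$.
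For polynomial denoisers, the matrices $D^*_{t,s}=\diag(\partial_sg_t(x))$, $1\le s\le t<T$, also satisfy $|\tau(D^*_{t,s})-B_{t,s}|\le\eps$ and $\tau(|D^*_{t,s}|^{4T})\le C$.
\end{corollary}

We also need two facts about a Wigner matrix $X$.
For a set $U\subseteq[n]$ we write $V=[n]\setminus U$ and $Z=X_{V,U}$.

\begin{lemma}[Quadratic forms]\label{lem:hw}
Fix $\delta\in(0,1]$ and $U$ with $|U|\le\delta n$, and let $A\in\R^{V\times V}$ be a function of $X_{V,V}$.
With probability at least $1-2e^{-3n\omega(\delta)^2}$,
\[
\|Z^\top AZ-\tau(A)\Id\|\le C\omega(\delta)\|A\|.
\]
\end{lemma}

\begin{lemma}[Small submatrices]\label{lem:rip}
There is a constant $C_0=C_0(\sigma)$ such that with probability $1-o(1)$, for all $\delta\in[\eps,1]$ and all $I,J\subseteq[n]$ of size at most $\delta n$,
\[
\|X_{I,J}\|\le C_0\omega(\delta)\qquad\text{and}\qquad\|X_{[n],J}^\top X_{[n],J}-\Id\|\le C_0\omega(\delta).
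\]
In particular $\|X\|\le C_0$.
\end{lemma}

These three statements are proved in Appendix~\ref{app}.
We assume from now on that the conclusions of Corollary~\ref{cor:se} and Lemma~\ref{lem:rip} hold.

\begin{definition}[Clipped run]
The \emph{clipped run on a matrix $A$ with errors $w^{(1)},\dots,w^{(T)}$} is the sequence $y^{(0)}=\one$,
\[
y^{(t+1)}=Ag_t(y)-\sum_{s=1}^tB_{t,s}g_{s-1}(y)+w^{(t+1)}.
\]
We write $\bar x$ for the clipped run on $X$ with zero errors.
\end{definition}

Let $y,y'$ be clipped runs with errors $w,w'$ on the same matrix, whose norm is at most $C_0$.
Induction on $t$ and \eqref{eq:g} give the crude bound
\begin{equation}\label{eq:crude}
\|y^{(t)}-y'^{(t)}\|\le CR^{(k-1)T}\sum_s\|w^{(s)}-w'^{(s)}\|.
\end{equation}
By Corollary~\ref{cor:se}, the true iterates $x$ form a clipped run on $X$ whose errors have norm at most $C\eps^2\sqrt n$.
Hence
\begin{equation}\label{eq:xbar}
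\|\bar x^{(t)}-x^{(t)}\|\le\eps^{3/2}\sqrt n\qquad\text{for all }t\le T.
\end{equation}

\section{Robust AMP in nearly linear time}

This section proves the following theorem.

\begin{theorem}[Main Theorem]\label{thm:main}
Fix an AMP algorithm of order $k$ and let $X$ be a Wigner matrix.
With probability $1-o(1)$ over $X$, the following holds for every $\eps$-principal minor corruption $Y$ of $X$.
Algorithm~\ref{alg:amp} runs in time $O(n^2\log^4n)$ and, with probability $1-o(1)$ over its own randomness, outputs $\hat v$ with
\[
\|\hat v-\vAMP(X)\|^2\le C\eps\log^{k-1}(1/\eps)\cdot n.
\]
\end{theorem}

The algorithm runs AMP with the clipped denoisers.
It replaces each product with $X$ by a call to the subroutine $\Multiply$ (Algorithm~\ref{alg:mult}).

\begin{algorithm}[Robust AMP]\label{alg:amp}
\textbf{Input:} a symmetric matrix $Y$ and the parameter $\eps$.

\noindent\textbf{Operation:} set $y^{(0)}=\one$, and for $t=0,\dots,T-1$ set
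\[
y^{(t+1)}=\Multiply(Y,g_t(y))-\sum_{s=1}^tB_{t,s}g_{s-1}(y).
\]
\textbf{Output:} $\hat v=y^{(T)}$.
\end{algorithm}

The analysis rests on two lemmas.
The first bounds the error of one multiplication, and the second controls how such errors propagate.

\begin{lemma}[Robust multiplication]\label{lem:mult}
Suppose $X$ satisfies the conclusion of Lemma~\ref{lem:rip}.
For every $\eps$-principal minor corruption $Y$ of $X$ and every $h\in\R^n$, $\Multiply(Y,h)$ runs in time $O(n^2\log^4n)$.
With probability $1-o(1)$, uniformly in $Y$ and $h$, its output $z$ agrees with $Xh$ outside $C\eps^{4/5}n$ coordinates and satisfies
\[
\|z-Xh\|_{L^2}\le C\sqrt\eps\,\|h\|_{L^{12}}.
\]
\end{lemma}

\begin{lemma}[Stability under sparse errors]\label{lem:stab}
With probability $1-o(1)$ over $X$, every clipped run $y$ on $X$ whose errors are supported on a common set of at most $\sqrt\eps\,n$ coordinates satisfies
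\[
\|y^{(T)}-x^{(T)}\|\le CR^{k-1}\sum_{t=1}^T\|w^{(t)}\|+\eps^{3/2}\sqrt n.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm computes the clipped run on $X$ with errors $w^{(t+1)}=\Multiply(Y,g_t(y))-Xg_t(y)$.
By Lemma~\ref{lem:mult}, these errors are supported on a common set of size $CT\eps^{4/5}n\le\sqrt\eps\,n$, and $\|w^{(t+1)}\|_{L^2}\le C\sqrt\eps\|g_t(y)\|_{L^{12}}$.

Since $|g_t|\le CR^k$, each $\|w^{(t)}\|_{L^2}$ is tiny.
By \eqref{eq:g}, \eqref{eq:crude} and \eqref{eq:xbar}, the vector $e=g_t(y)-g_t(x)$ then has tiny $L^2$ norm.
Its entries are tame, so $\|e\|_{L^{12}}\le\|e\|_\infty^{5/6}\|e\|_{L^2}^{1/6}$ is tiny too.
Corollary~\ref{cor:se} now gives $\|g_t(y)\|_{L^{12}}\le C$.
Therefore $\|w^{(t)}\|\le C\sqrt{\eps n}$ for all $t$, and Lemma~\ref{lem:stab} completes the proof.
\end{proof}

\subsection{Robust matrix-vector multiplication}

Here we prove Lemma~\ref{lem:mult}.
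We first give a fast procedure that deletes rows of a matrix until its norm is close to a prescribed value.

\begin{algorithm}[$\Filter(A,\beta,\eta)$]\label{alg:filter}
\textbf{Input:} a matrix $A$ with rows $a_i$ and both dimensions at most $n$, a threshold $\beta>0$, and a slack $\eta\in[\frac1n,1]$.

\noindent\textbf{Operation:} let $q=2\lceil5\eta^{-1}\log n\rceil+1$ and $d=\lceil C\eta^{-2}\log n\rceil$.
\begin{enumerate}[noitemsep]
\item Delete every row with $\|a_i\|^2>\beta$.
\item Repeat for $\lceil q\log(10\eta^{-1}\log n)\rceil$ rounds:
\begin{enumerate}[noitemsep]
\item Let $\Sigma=\sum a_ia_i^\top$, summed over the surviving rows. Draw a matrix $\Gamma$ with $d$ columns and i.i.d.\ $N(0,\frac1d)$ entries. Compute $W=\Sigma^{(q-1)/2}\Gamma$ and the scores $s_i=\|W^\top a_i\|^2$.
\item While the surviving rows have total score greater than $e^{\eta/10}\beta\|W\|_F^2$, delete one of them, chosen with probability proportional to its score.
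\end{enumerate}
\end{enumerate}
\textbf{Output:} the set of deleted rows.
\end{algorithm}

\begin{proposition}[Filtering]\label{prop:filter}
Suppose that removing some set $S$ of at most $\eps n$ rows from $A$ leaves a matrix of squared norm at most $\beta$.
With probability $1-o(1)$, $\Filter(A,\beta,\eta)$ deletes at most $25\eps n/\eta$ rows and leaves a matrix of squared norm at most $(1+\eta)\beta$.
If $A$ has $m$ entries, the running time is $O(\eta^{-4}(m+n)\log^4n)$.
\end{proposition}

\begin{proof}
Step 1 deletes only rows in $S$.
In each round the rows outside $S$ have total score at most $\beta\|W\|_F^2$.
So each random deletion, conditioned on the past, lies in $S$ with probability at least $1-e^{-\eta/10}\ge\eta/11$.
At most $\eps n$ deletions can lie in $S$.
By a Chernoff bound, there are at most $24\eps n/\eta$ random deletions except with probability $e^{-\Omega(\eps n)}$.

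Now consider one round, and let $\Sigma'\preceq\Sigma$ be the second-moment matrix at its end.
By the $\chi^2$ tail bound, with probability $1-n^{-3}$ we have $s_i\ge e^{-\eta/10}a_i^\top\Sigma^{q-1}a_i$ for all $i$ and $\|W\|_F^2\le e^{\eta/10}\tr\Sigma^{q-1}$.
The stopping rule then gives
\[
\tr(\Sigma'\Sigma^{q-1})\le e^{3\eta/10}\beta\tr\Sigma^{q-1}.
\]
If $u$ is a unit eigenvector of $\Sigma'$ with eigenvalue $\lambda$, Jensen's inequality gives $u^\top\Sigma^{q-1}u\ge(u^\top\Sigma u)^{q-1}\ge\lambda^{q-1}$.
Summing over an eigenbasis yields $\tr(\Sigma'^q)\le\tr(\Sigma'\Sigma^{q-1})$, an inequality also used in \cite{JLT20}.

Put $\Lambda=(\tr\Sigma^q)^{1/q}$, define $\Lambda'$ likewise, and let $\beta'=e^{4\eta/10}\beta$.
H\"older's inequality gives $\tr\Sigma^{q-1}\le n^{1/q}\Lambda^{q-1}\le e^{\eta/10}\Lambda^{q-1}$.
Hence $\Lambda'^q\le\beta'\Lambda^{q-1}$, that is,
\[
\log(\Lambda'/\beta')\le(1-1/q)\log(\Lambda/\beta').
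\]
After step 1 we have $\Lambda\le\tr\Sigma\le n\beta$.
So after the last round $\log(\Lambda/\beta')\le\eta/10$, and $\|\Sigma\|\le\Lambda\le e^{\eta/2}\beta\le(1+\eta)\beta$.

There are $O(\eta^{-1}\log^2n)$ rounds.
Each uses $O(qd)$ products of a vector with the surviving submatrix or its transpose, and $O(n\log n)$ time for sampling.
\end{proof}

Fix a constant $C_1$ such that $C_0^2\,\omega(\min\{1,26\delta^{4/5}\})^2\le C_1\delta^{1/5}$ for all $\delta\in(0,1]$.

\begin{algorithm}[$\Multiply(Y,h)$]\label{alg:mult}
\textbf{Input:} a symmetric matrix $Y$ and a vector $h$.

\noindent\textbf{Operation:} let $L=\lfloor\log_2\frac1\eps\rfloor$, and rank the indices by decreasing $|h_i|$.
For $0\le\ell<L$, let $J_\ell$ be the indices with rank in $(2^{-\ell-1}n,2^{-\ell}n]$, and let $J_L$ be the remaining indices.
For each $\ell\le L$, with $\delta=2^{-\ell}$ and $\eta=\delta^{1/5}$:
\begin{enumerate}[noitemsep]
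\item Compute the rows $I_\ell=\Filter(Y_{[n],J_\ell},\,1+C_0\omega(\delta),\,\eta)$.
\item Compute the columns $K_\ell=\Filter((Y_{I_\ell,J_\ell})^\top,\,C_1\eta,\,1)$.
\end{enumerate}
Let $\hat Y$ be $Y$ with all the blocks $I_\ell\times K_\ell$ set to zero.

\noindent\textbf{Output:} $z=\hat Yh$.
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:mult}]
Let $Y-X$ be supported on $S\times S$.
Fix $\ell$ and drop it from the notation, so that $|J|\le\delta n$ and $\delta\ge\eps$.

The rows of $Y_{[n],J}$ outside $S$ are rows of $X_{[n],J}$.
By Lemma~\ref{lem:rip}, Proposition~\ref{prop:filter} therefore applies to the first call.
Since $\omega(\delta)\le C\eta$, it gives $|I|\le25\eps n/\eta$ and $\|Y_{I^c,J}\|^2\le1+C\eta$.
In particular $|S\cup I|\le26\delta^{4/5}n$, and Lemma~\ref{lem:rip} gives
\begin{equation}\label{eq:block}
\|X_{S\cup I,J}\|^2\le C_1\eta.
\end{equation}
Splitting the surviving rows according to membership in $S$,
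\[
Y_{S\setminus I,J}^\top Y_{S\setminus I,J}=Y_{I^c,J}^\top Y_{I^c,J}-X_{[n],J}^\top X_{[n],J}+X_{S\cup I,J}^\top X_{S\cup I,J}\preceq\big(C\eta+C_0\omega(\delta)+C_1\eta\big)\Id.
\]
So $\|Y_{S\setminus I,J}\|^2\le C\eta$.

The columns of $Y_{I,J}$ outside $S$ are columns of $X_{I,J}$.
By \eqref{eq:block}, Proposition~\ref{prop:filter} applies to the second call too.
It gives $|K|\le25\eps n$ and $\|Y_{I,J\setminus K}\|^2\le2C_1\eta$.

The matrix $(\hat Y-X)_{[n],J}$ is supported on the rows $S\cup I$ and the columns $S\cup K$.
Its norm is at most
\[
\|Y_{S\setminus I,J}\|+\|Y_{I,J\setminus K}\|+\|X_{S\cup I,J}\|\le C\sqrt\eta=C2^{-\ell/10}.
\]
Next we bound the part of $h$ on which it acts:
\[
\|h_{J_\ell\cap(S\cup K_\ell)}\|\le C2^{\ell/12}\sqrt{\eps n}\,\|h\|_{L^{12}}.
\]
For $\ell<L$ this holds because $|S\cup K_\ell|\le26\eps n$ and every $i\in J_\ell$ has $|h_i|\le2^{(\ell+1)/12}\|h\|_{L^{12}}$.
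For $\ell=L$ it follows from H\"older's inequality and $|J_L|\le2\eps n$.
Summing over $\ell$,
\[
\|z-Xh\|\le C\sqrt{\eps n}\,\|h\|_{L^{12}}\sum_\ell2^{\ell/12-\ell/10}\le C\sqrt{\eps n}\,\|h\|_{L^{12}}.
\]
The error is supported on $S\cup\bigcup_\ell I_\ell$, which has size at most $\eps n+\sum_{\ell\le L}25\eps n2^{\ell/5}\le C\eps^{4/5}n$.
Level $\ell$ takes time $O(\eta^{-4}\delta n^2\log^4n)=O(2^{-\ell/5}n^2\log^4n)$, which is summable over $\ell$.
\end{proof}

\subsection{Stability of clipped AMP under sparse errors}

We now prove Lemma~\ref{lem:stab}.
For $k=1$ it follows from \eqref{eq:crude} and \eqref{eq:xbar}, so we assume that the denoisers are polynomials.
Call a set \emph{small} if it has at most $\sqrt\eps\,n$ elements.
Call a family $D=(D_{t,s})_{1\le s\le t<T}$ of diagonal $n\times n$ matrices \emph{admissible} if
\[
\|D_{t,s}\|\le\Lip(g_t)\le CR^{k-1}\qquad\text{and}\qquad\|D_{t,s}-D^*_{t,s}\|_F\le\eps^{1/5}\sqrt n.
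\]
Given $D$ and inputs $w^{(1)},\dots,w^{(T)}$, consider the linear recursion
\begin{equation}\label{eq:lin}
\Delta^{(t+1)}=XG^{(t)}-\sum_{s=1}^tB_{t,s}G^{(s-1)}+w^{(t+1)},\qquad G^{(t)}=\sum_{s=1}^tD_{t,s}\Delta^{(s)}\qquad(0\le t<T),
\end{equation}
where $G^{(0)}=0$.
Its solution has the form $\Delta^{(t)}=\sum_{s\le t}M_{t,s}w^{(s)}$ and $G^{(t)}=\sum_{s\le t}N_{t,s}w^{(s)}$, with
\begin{equation}\label{eq:N}
M_{s,s}=\Id,\qquad N_{t,s}=\sum_{r=s}^tD_{t,r}M_{r,s}.
\end{equation}
Each $M_{t,s}$ and $N_{t,s}$ is a fixed noncommutative polynomial of degree at most $2T$ in $X$ and the members of $D$.
In particular, its norm is tame.

For a small set $U$ with complement $V$, a \emph{word} is a product of at most $4T$ factors, each of which is $X_{V,V}$ or the restriction to $V$ of a member of $D$.
Let $M'_{t,s}$ and $N'_{t,s}$ be the same polynomials as above, evaluated at these restrictions.
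If the inputs are supported on $U$, then the rows of \eqref{eq:lin} indexed by $V$ form the same recursion for $X_{V,V}$, with input $ZG_U^{(s-1)}$ at time $s$.
Thus
\begin{equation}\label{eq:V}
\Delta^{(t)}_V=\sum_{s=1}^tM'_{t,s}ZG_U^{(s-1)},\qquad G^{(t)}_V=\sum_{s=1}^tN'_{t,s}ZG_U^{(s-1)}.
\end{equation}

We need three propositions.
The first reduces the lemma to the linear recursion.

\begin{proposition}[Linearization]\label{prop:lin}
If $y$ is a clipped run on $X$ whose errors are supported on a common small set, then $\Delta=y-\bar x$ solves \eqref{eq:lin} for some admissible $D$.
\end{proposition}

The second says that an error which leaves $U$ and later returns is multiplied by a scalar, up to a tiny term.
This holds even though $D$ may depend on $X$ adversarially.

\begin{proposition}[Decoupling]\label{prop:dec}
With probability $1-o(1)$, for all admissible $D$, all small $U$ and all words $A$, the norm $\|Z^\top AZ-\tau(A)\Id\|$ is tiny and $|\tau(A)|\le C$.
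\end{proposition}

The third says that the Onsager correction cancels these scalars.

\begin{proposition}[Onsager cancellation]\label{prop:ons}
On the event of Proposition~\ref{prop:dec}, for all admissible $D$, all small $U$ and all $s<t\le T$, the norm $\|(M_{t,s})_{U,U}\|$ is tiny.
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
Let the errors be supported on the small set $U$, and put $\bar w=\sum_t\|w^{(t)}\|$.
Take $D$ and $\Delta$ from Proposition~\ref{prop:lin}.
Proposition~\ref{prop:ons} gives $\|\Delta_U^{(t)}\|\le C\bar w$ for all $t$.
Since the $D_{t,s}$ are diagonal, it follows that $\|G_U^{(t)}\|\le CR^{k-1}\bar w$.

The matrix $M_{t,s}'^\top M'_{t,s}$ is a fixed linear combination of words.
So Proposition~\ref{prop:dec} gives
\[
\|M'_{t,s}Z\|^2=\|Z^\top M_{t,s}'^\top M'_{t,s}Z\|\le C.
\]
By \eqref{eq:V}, $\|\Delta_V^{(T)}\|\le CR^{k-1}\bar w$.
Adding the bound on $\Delta_U^{(T)}$ and \eqref{eq:xbar} proves the lemma.
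\end{proof}

It remains to prove the propositions.
For a small set $U$, let $x^U$ be the clipped run on $X_{V,V}$ with zero errors.
Let $y$ be any clipped run on $X$ with errors supported on $U$, for instance $\bar x$.
Then $y_V$ is a clipped run on $X_{V,V}$ with errors $Zg_t(y)_U$, which have norm at most $CR^k\sqrt{|U|}$.
By \eqref{eq:crude},
\begin{equation}\label{eq:cavity}
\|y_V^{(t)}-(x^U)^{(t)}\|\le CR^{C}\eps^{1/4}\sqrt n.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:lin}]
Set $D_{t,s}=\int_0^1\diag\big(\partial_sg_t(\bar x+\theta(y-\bar x))\big)\,d\theta$.
Then $g_t(y)-g_t(\bar x)=\sum_{s=1}^tD_{t,s}\Delta^{(s)}$, which gives \eqref{eq:lin}, and $\|D_{t,s}\|\le\Lip(g_t)$.
Let the small set $U$ support the errors.
On $V$, the vectors $y^{(t)}$, $\bar x^{(t)}$ and $x^{(t)}$ are within $CR^C\eps^{1/4}\sqrt n$ of one another, by \eqref{eq:cavity} and \eqref{eq:xbar}, and $\Lip(\nabla g_t)$ is tame.
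On $U$, the entries of $D_{t,s}$ and $D^*_{t,s}$ are tame.
So $\|D_{t,s}-D^*_{t,s}\|_F\le CR^C\eps^{1/4}\sqrt n\le\eps^{1/5}\sqrt n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dec}]
Let $D^U_{t,s}=\diag(\partial_sg_t(x^U))$.
For a word $A$, let $A^U$ be the same word with $D^U$ in place of $D$.
It is a function of $X_{V,V}$ alone, and its norm is tame.

Put $\delta=\eps^{1/6}$, and let $P_H$ denote the coordinate projection onto a set $H$.
There are at most $e^{2n\omega(\delta)^2}$ pairs consisting of a small set $U$ and a set $H\subseteq V$ with $|H|\le\delta n$, and there are $O(1)$ formal words.
Apply Lemma~\ref{lem:hw} to $A^U$ and to $(A^U)^\top P_HA^U$, and take a union bound.
With probability $1-o(1)$, for all such $U$, $H$ and $A$,
\begin{equation}\label{eq:tiny}
\|Z^\top A^UZ-\tau(A^U)\Id\|\le C\omega(\delta)\|A^U\|,\qquad\|P_HA^UZ\|^2\le(\delta+C\omega(\delta))\|A^U\|^2.
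\end{equation}
Both right-hand sides are tiny.
This event does not involve $D$.

Now fix an admissible $D$ and a small $U$, and restrict $D$ and $D^*$ to $V$.
By \eqref{eq:cavity} for $\bar x$ and by \eqref{eq:xbar}, we have $\|D^U_{t,s}-D^*_{t,s}\|_F\le\eps^{1/5}\sqrt n$.
Hence $\|D_{t,s}-D^U_{t,s}\|_F\le2\eps^{1/5}\sqrt n$.
Let $H$ be the set of indices at which some $D_{t,s}-D_{t,s}^U$ exceeds $\eps^{1/10}$ in absolute value.
Then $|H|\le4T^2\eps^{1/5}n\le\delta n$.

Replacing one factor at a time, we write $A-A^U$ as a sum of at most $4T$ terms $A_1(D_{t,s}-D^U_{t,s})A_2^U$, where $A_1$ and $A_2$ are words.
For each term,
\[
\|(D_{t,s}-D^U_{t,s})A_2^UZ\|\le\eps^{1/10}\|A_2^UZ\|+CR^{k-1}\|P_HA_2^UZ\|,
\]
which is tiny by \eqref{eq:tiny}.
So $\|Z^\top(A-A^U)Z\|$ is tiny.
The same expansion shows that $|\tau(A-A^U)|\le\|A-A^U\|_F/\sqrt n$ is tiny.
Together with \eqref{eq:tiny}, this proves the first assertion.

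For the second, note that $\tau(|D_{t,s}-D^*_{t,s}|^{4T})\le(CR^{k-1})^{4T-2}\eps^{2/5}$ is tiny.
So $\tau(|D_{t,s}|^{4T})\le C$ by Corollary~\ref{cor:se}.
Apply H\"older's inequality for normalized Schatten norms to $A$, with exponent $4T$ on the diagonal factors and $\infty$ on the factors $X_{V,V}$.
This gives $|\tau(A)|\le C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ons}]
Fix $D$.
We use induction on time, proving the statement for all small sets at once.
At time $1$ there is nothing to prove.
Suppose that the statement holds at all times up to $t$.

Applied to singletons, the hypothesis shows that every diagonal entry of $M_{r,s}$ is tiny when $s<r\le t$.
Since $D_{t,r}$ is diagonal and tame, $|\tau(D_{t,r}M_{r,s})|$ is tiny.
By \eqref{eq:N}, $\tau(N_{t,s})$ is therefore within a tiny amount of $\tau(D_{t,s})$.
By admissibility and Corollary~\ref{cor:se}, it is within a tiny amount of $B_{t,s}$.

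Let $U$ be small.
Zeroing the rows and columns in $U$ changes $X$ and each member of $D$ by at most $CR^{k-1}\eps^{1/4}\sqrt n$ in Frobenius norm.
Replacing one factor at a time, we see that $|\tau(N'_{t,s})-\tau(N_{t,s})|$ is tiny.
With Proposition~\ref{prop:dec}, we conclude that
\[
\|Z^\top N'_{t,s}Z-B_{t,s}\Id\|\quad\text{is tiny for }1\le s\le t.
\]
For arbitrary inputs supported on $U$, equations \eqref{eq:lin} and \eqref{eq:V} give
\[
\Delta_U^{(t+1)}-w_U^{(t+1)}=X_{U,U}G_U^{(t)}+\sum_{s=1}^t\big(Z^\top N'_{t,s}Z-B_{t,s}\Id\big)G_U^{(s-1)}.
\]
The norm $\|X_{U,U}\|\le C_0\omega(\sqrt\eps)$ is tiny, and each $\|G^{(s)}\|$ is at most a tame multiple of $\sum_r\|w^{(r)}\|$.
So the right-hand side has norm at most a tiny multiple of $\sum_r\|w^{(r)}\|$.
Taking only $w^{(s)}$ to be nonzero proves the statement for $M_{t+1,s}$.
\end{proof}

\section{The optimal error with unlimited computation}

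We prove the two halves of Theorem~\ref{thm:stat} in turn.

\begin{proof}[Proof of the upper bound]
By exhaustive search, find a set $S'$ with $|S'|\le\eps n$ and the following property.
If $\hat Y$ is $Y$ with the block $S'\times S'$ set to zero, then every principal submatrix of $\hat Y$ of dimension at most $2\eps n$ has norm at most $2C_0\omega(2\eps)$.
The corrupted set $S$ has this property by Lemma~\ref{lem:rip}, so the search succeeds.
The matrix $\hat Y-X$ is supported on $(S\cup S')\times(S\cup S')$, and hence $\|\hat Y-X\|\le3C_0\omega(2\eps)\le C\sqrt\eps R$.

Let $y$ be the clipped run on $\hat Y$ with zero errors, and output $y^{(T)}$.
Then $y$ is also the clipped run on $X$ with errors $w^{(t+1)}=(\hat Y-X)g_t(y)$.
These are supported on $S\cup S'$ and have norm at most $C\sqrt\eps R\cdot R^k\sqrt{\eps n}$.
Lemma~\ref{lem:stab} gives $\|y^{(T)}-x^{(T)}\|\le C\eps R^{2k}\sqrt n$, as required.
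\end{proof}

\begin{proof}[Proof of the lower bound]
Take $f_0=1$, $f_1=(x^{(1)})^k$ and $f_2=(x^{(1)})^{k-1}x^{(2)}$.
We construct a Gaussian Wigner matrix $X'$ that is an $\eps$-principal minor corruption of $X$, such that with probability $1-o(1)$,
\begin{equation}\label{eq:far}
\|\vAMP(X')-\vAMP(X)\|^2\ge c\,\eps^2\log^{2k}(1/\eps)\cdot n.
\end{equation}
This suffices.
Indeed, $X'$ is a corruption both of $X$ and of itself, so an estimator achieving error $\rho$ is within $\sqrt{\rho n}$ of both outputs with probability $1-o(1)$.

Let $m=\lfloor\eps n/4\rfloor$ and $a=\frac12\sqrt{\log(1/\eps)}$, and condition on $x^{(1)}=X\one$.
Let $H_+$ index its $m$ largest entries.
Group the next $2\lfloor\sqrt\eps\,n\rfloor$ indices into pairs.
Let $H_0$ index the $m$ remaining entries of smallest absolute value.
The empirical law of $x^{(1)}$ tends to $N(0,1)$, and $\Pr[N(0,1)>a]\ge\eps^{1/4}$.
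So with probability $1-o(1)$, we have $x_i^{(1)}\ge a$ on $H_+$ and on all pairs, and $|x_i^{(1)}|\le1$ on $H_0$.
The unit vector $u=(\one_{H_+}-\one_{H_0})/\sqrt{2m}$ then satisfies $\langle u,f_1(x)\rangle\ge c\sqrt{\eps n}\,a^k$.

For each pair $p=(i,i')$, define
\[
d_p=(e_i-e_{i'})/\sqrt2,\qquad F_p=d_pu^\top+ud_p^\top,\qquad\xi_p=d_p^\top Xu.
\]
For any fixed choice of the sets and pairs, the $\xi_p$ are i.i.d.\ $N(0,\frac1n)$ and $\E[\xi_pX]=F_p/n$.
Hence they are independent of $X-\sum_p\xi_pF_p$.
That matrix determines $X\one$, because $F_p\one=0$.
So conditioned on $X\one$, the $\xi_p$ are still i.i.d.\ $N(0,\frac1n)$ and independent of $X-\sum_p\xi_pF_p$.

Let $\mathcal P$ consist of the $m$ pairs with the largest $|\xi_p|$, and put
\[
X'=X-2\sum_{p\in\mathcal P}\xi_pF_p.
\]
This flips the signs of some of the $\xi_p$, chosen according to their absolute values, so $X'$ has the same law as $X$.
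Moreover $X'\one=X\one$, and $X'-X$ is supported on $S\times S$, where $S$ is the union of $H_+$, $H_0$ and the pairs in $\mathcal P$.
We have $|S|\le4m\le\eps n$.
With probability $1-o(1)$, every $p\in\mathcal P$ has $|\xi_p|\ge a/\sqrt n$.

Let $x'$ be the iterates on $X'$.
The difference $x'^{(2)}-x^{(2)}=(X'-X)f_1(x)$ is supported on $S$.
At both indices of a pair $p\in\mathcal P$, its magnitude is $\sqrt2|\xi_p|\langle u,f_1(x)\rangle\ge c\sqrt\eps\,a^{k+1}$.
So $e=f_2(x')-f_2(x)$ is supported on $S$, and
\[
\|e\|^2\ge2m\cdot c\,\eps a^{2k+2}\cdot a^{2k-2}\ge c\,\eps^2a^{4k}n.
\]
The Onsager terms in the third iterate involve only $f_0$ and $f_1$, which are unchanged.
Therefore $(x'^{(3)}-x^{(3)})_{S^c}=X_{S^c,S}\,e_S$.
By Lemma~\ref{lem:rip}, this vector has squared norm at least $(1-C\omega(\eps))\|e\|^2$.
This proves \eqref{eq:far}.
\end{proof}

\section{A lower bound for efficient algorithms}

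This section proves Theorem~\ref{thm:hard}.
For $k=1$ we take $T=1$ and $f_0=1$.
For $k\ge2$ we take $T=2$, $f_0=1$ and $f_1=(x^{(1)})^k$.
Suppose that estimators running in time $O(n^C)$ achieve error $\rho(\eps)$, where $\rho(\eps)/(\eps\log^{k-1}\frac1\eps)\to0$ along some sequence $\eps\to0$.
For each $\lambda\in(0,1)$ we build a test for $G(n,\frac12,p)$ with $p=\lambda/\sqrt n$.
The exponent of its running time will not depend on $\lambda$, which contradicts Conjecture~\ref{conj:pc}.

Fix $\lambda$, and take $\eps$ from the sequence, sufficiently small in terms of $\lambda$.
We write $o_\eps(\cdot)$ for bounds that hold as $\eps\to0$ along the sequence, after letting $n\to\infty$.

\subsection{Building a corrupted matrix from a graph}

We may assume that $n=2N$ is even.
Split the vertices into halves $V_1$ and $V_2$.
Let $K$ be the planted clique, $K_0=K\cap V_2$ and $\kappa=|K_0|$.
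The test will try every value of $\kappa$ within $n^{1/3}$ of $pN$.
The true value is among them with probability $1-o(1)$, so we condition on it and treat it as known.
Set
\[
m=2\lceil\lambda^{-2}\log\tfrac1\eps\rceil,\quad a=\frac{\lambda\sqrt m}{3\sqrt\pi},\quad\theta=\frac{\sqrt m}{3\sqrt N},\quad r=\Big\lfloor\frac{\eps N}{m\kappa}\Big\rfloor,\quad\mu=\frac{rp}2.
\]
Then $0.07\log\frac1\eps\le a^2\le0.08\log\frac1\eps$ and $\mu=(1+o(1))\frac{\eps}{2m}$.

Let $H$ be the adjacency matrix of an $m$-regular multigraph on $V_2$ whose eigenvalues on $\one^\perp$ are at most $3\sqrt m$ in absolute value.
By Friedman's theorem \cite{Fri08}, the sum of $m/2$ random permutation matrices and their transposes has this property with probability $1-o(1)$.
Let $P$ be the projection onto $\one^\perp\subset\R^{V_2}$, and let $\Phi=PH/(3\sqrt m)$, so that $\Phi\Phi^\top\preceq P$.
For $z\in\R^{V_2}$ and $\xi\in\R$, define the random row
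\[
\mathcal R(z,\xi)=\Phi z+(P-\Phi\Phi^\top)^{1/2}\zeta+\xi\,\one/\sqrt N,\qquad\zeta\sim N(0,\Id).
\]
Its entries sum to $\xi\sqrt N$.
If $z$ is standard Gaussian and $\xi$ is independent of $z$ with density $\psi$, we call its law $Q_\psi$.
The map $\psi\mapsto Q_\psi$ is linear, and $Q_\phi=N(0,\Id)$ for the standard normal density $\phi$.

Say that $z$ is \emph{planted on $J$} if it is a standard Gaussian vector whose entries in $J$ have been replaced by their absolute values.
Let $\psi$ be the density of $N(0,\frac12)$.
Let $\psi'$ be the density of $\xi_0-s$, where $\xi_0\sim N(0,\frac12-\theta^2\kappa)$ and, independently, $s$ is $\theta$ times a sum of $\kappa$ absolute values of independent standard Gaussians.
The variable $s$ has mean $a+o(1)$ and subgaussian fluctuations of order $\theta\sqrt\kappa=o(1)$.

The next claim shows that a planted row with a typical sum is a sparse corruption of an unplanted row with a very negative sum.

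\begin{claim}\label{cl:couple}
Let $|J|=\kappa$, let $z$ be planted on $J$, and let $\xi\sim\psi$ be independent of $z$.
Then $\mathcal R(z,\xi)$ can be coupled with a row of law $Q_{\psi'}$ so that the two agree outside the neighborhood of $J$ in $H$.
Moreover, $\psi'\le3e^{a^2}\phi$ for large $n$.
\end{claim}

\begin{proof}
Obtain $z'$ from $z$ by replacing the entries in $J$ with fresh standard Gaussians.
With $\xi_0$ as above and independent of both vectors, put
\[
\xi=\xi_0-\theta\sum_{j\in J}z'_j,\qquad\xi'=\xi_0-\theta\sum_{j\in J}z_j.
\]
Then $\xi\sim\psi$ is independent of $z$, and $\xi'\sim\psi'$ is independent of $z'$.
Use the same $\zeta$ in $\mathcal R(z,\xi)$ and $\mathcal R(z',\xi')$.
Outside the neighborhood of $J$, each coordinate of $\Phi(z-z')$ equals $-\theta\sum_{j\in J}(z_j-z'_j)/\sqrt N$.
This cancels $(\xi-\xi')/\sqrt N$, so the rows agree there.

For $v\in[\frac14,\frac12]$, the ratio of the density of $N(-s,v)$ to $\phi$ is at most $v^{-1/2}e^{s^2/(2-2v)}\le2e^{s^2}$.
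Averaging over $s$ and using $\E e^{s^2}=e^{a^2}+o(1)$ gives the bound on $\psi'$.
\end{proof}

Since $\psi\le\sqrt2\phi$ and $3\mu e^{a^2}\le\eps^{0.9}$, the function $\phi-\frac{1-p}2\psi-\mu\psi'$ is non-negative.
Let $\nu$ be its normalization to a probability density.
This is an explicit one-dimensional law, which can be sampled to total variation error $n^{-2}$ in polynomial time; we ignore that error.

\begin{algorithm}[Reduction]\label{alg:red}
\textbf{Input:} a graph on $V_1\cup V_2$ and the value $\kappa$.

\noindent\textbf{Operation:} draw independent uniform $\kappa$-subsets $K_1,\dots,K_{r-1}$ of $V_2$.
Independently for each $i\in V_1$, choose $(z_i,\xi_i)$ in one of the following ways.
\begin{enumerate}[noitemsep]
\item With probability $\frac12$: let $z_i$ be the $\pm1$ adjacency vector of $i$ into $V_2$, with each entry multiplied by the absolute value of a fresh standard Gaussian. Draw $\xi_i\sim\psi$.
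\item With probability $\frac p2$ for each $1\le j<r$: draw $z_i$ planted on $K_j$, and draw $\xi_i\sim\psi$.
\item Otherwise: draw $z_i\sim N(0,\Id)$ and $\xi_i\sim\nu$.
\end{enumerate}
\textbf{Output:} the symmetric matrix $Y$ with $Y_{i,V_2}=\mathcal R(z_i,\xi_i)/\sqrt n$ for $i\in V_1$, and with fresh $N(0,\frac1n)$ entries in the two diagonal blocks.
\end{algorithm}

For $j\ge1$, let $\mathcal L_j$ be the set of rows planted on $K_j$ in case 2.
Let $\mathcal L_0$ be the set of clique vertices that fall in case 1, and let $\mathcal L=\bigcup_j\mathcal L_j$.

\begin{proposition}\label{prop:red}
Suppose the input is drawn from $G(n,\frac12,p)$, conditioned on $\kappa$.
\begin{enumerate}[noitemsep,label=(\alph*)]
\item The joint law of $(Y,\mathcal L_0,\dots,\mathcal L_{r-1})$ is invariant under permuting the sets $\mathcal L_j$.
\item There is a Gaussian Wigner matrix $X$ such that $Y$ is an $\eps$-principal minor corruption of $X$ with probability $1-o(1)$.
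\item The expected number of $i\in\mathcal L$ with $|(X\one)_i|<a/2$ is $o_\eps(\mu n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The sets $K_0,\dots,K_{r-1}$ are i.i.d., and given them the rows are independent.
For every $j$, including $j=0$, a row lies in $\mathcal L_j$ with probability $p/2$, and in that case $z_i$ is planted on $K_j$ and $\xi_i\sim\psi$.
With the remaining probability $1-\mu$, the vector $z_i$ is standard Gaussian, and by the choice of $\nu$ the variable $\xi_i$ is independent with density $(\phi-\mu\psi')/(1-\mu)$.
This description is symmetric in $j$, which proves (a).

Obtain $X$ from $Y$ by replacing each row $\mathcal R(z_i,\xi_i)$, $i\in\mathcal L$, by its partner from Claim~\ref{cl:couple}, and symmetrizing.
The rows of $\sqrt nX_{V_1,V_2}$ are then i.i.d.\ with law $Q_{(\phi-\mu\psi')+\mu\psi'}=N(0,\Id)$.
So $X$ is a Gaussian Wigner matrix.
The changed entries lie in the principal minor indexed by $\mathcal L$ and the neighborhoods of the $K_j$.
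These neighborhoods contain at most $rm\kappa\le\eps N$ vertices, and $|\mathcal L|\le\eps N$ with probability $1-o(1)$.
This proves (b).

For $i\in\mathcal L$, we have $(X\one)_i=\xi'_i/\sqrt2+\xi_i''$, where $\xi'_i\sim\psi'$ and the diagonal block contributes an independent $\xi_i''\sim N(0,\frac12)$.
This has mean $-a/\sqrt2+o(1)$ and variance at most $1$.
Chebyshev's inequality gives (c), since $a\to\infty$ as $\eps\to0$.
\end{proof}

\subsection{Detecting the clique}

Put $b=(a/2)^k$.
Our parameters satisfy $\mu b^2\ge c\lambda^2\eps\log^{k-1}\frac1\eps$, so $\rho=o_\eps(\mu b^2)$.
We first show that an estimator with such a small error reveals the large row sums of $X$.

\begin{claim}\label{cl:decode}
From $Y$ one can compute in polynomial time a vector $z$ such that, with probability $1-o(1)$, we have $|z_i-(x_i^{(1)})^k|\le b/4$ for all but $o_\eps(\mu n)$ indices $i$.
\end{claim}

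\begin{proof}
Sampling $Y$ from its conditional law given $X$ is a legal corruption rule, outside an event of probability $o(1)$.
So $\hat v=\hat v(Y)$ has error at most $\rho$ with probability $1-o(1)$.
For $k=1$, take $z=\hat v$ and apply Markov's inequality.

For $k\ge2$, extend the AMP algorithm by the denoiser $f_2=x^{(2)}$.
Then $B_{2,1}=0$ and $B_{2,2}=1$, so
\[
Xx^{(2)}=(x^{(1)})^k+x^{(3)}.
\]
Take $z=\Multiply(Y,\chi(\hat v))$.
The vector $\chi(\hat v)-\chi(x^{(2)})$ has tame entries and $L^2$ norm at most $\sqrt\rho$, which is tiny.
As in the proof of Theorem~\ref{thm:main}, Corollary~\ref{cor:se} gives $\|\chi(\hat v)\|_{L^{12}}\le C$.
It also gives $\|\chi(\hat v)-x^{(2)}\|_{L^2}\le\sqrt\rho+\eps^2$.
By Lemma~\ref{lem:mult},
\[
\|z-Xx^{(2)}\|^2\le C(\eps+\rho)n=o_\eps(\mu b^2n),
\]
where the last step uses $k\ge2$.
So $z-Xx^{(2)}$ has only $o_\eps(\mu n)$ entries of magnitude above $b/8$.
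By Fact~\ref{fact:se}, the fraction of entries of $x^{(3)}$ of magnitude above $b/8$ is at most $2e^{-cb^2}+o(1)$.
This is $o_\eps(\mu)$, because $b^2\ge c\log^2\frac1\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $W$ be the $\pm1$ adjacency matrix of the input, with random signs on the diagonal, divided by $\sqrt n$.
Put $\delta=\eps^{1/2000}$.
For each candidate $\kappa$, the test runs Algorithm~\ref{alg:red}, computes $z$ as in Claim~\ref{cl:decode}, and forms $\hat S=\{i:|z_i|\ge b/2\}$.
It declares ``planted'' if, for some candidate,
\[
|\hat S|\le\delta n\qquad\text{and}\qquad\|W_{[n],\hat S}\|^2\ge1+\lambda^2/16.
\]
We stop the estimator if it exceeds its time bound, so the test runs in polynomial time with an exponent independent of $\lambda$.

Under $G(n,\frac12)$, the matrix $W$ is a Wigner matrix.
By Lemma~\ref{lem:rip}, with probability $1-o(1)$ every set $\hat S$ of size at most $\delta n$ has $\|W_{[n],\hat S}\|^2\le1+C_0\omega(\delta)<1+\lambda^2/16$.
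So the test is correct with probability $1-o(1)$.

Now suppose that the input is drawn from $G(n,\frac12,p)$, and consider the true value of $\kappa$.
Apart from the exceptions in Claim~\ref{cl:decode}, every $i\in\hat S$ has $|x_i^{(1)}|\ge(b/4)^{1/k}\ge a/8$.
So with probability $1-o(1)$,
\[
|\hat S|\le\big(2e^{-a^2/128}+o_\eps(\mu)\big)n\le\delta n.
\]
Apart from the same exceptions, every $i$ with $|x_i^{(1)}|\ge a/2$ lies in $\hat S$.
Proposition~\ref{prop:red}(c) then gives $\E|\mathcal L\setminus\hat S|=o_\eps(\mu n)$.
The set $\hat S$ depends only on $Y$ and independent randomness, so Proposition~\ref{prop:red}(a) gives
\[
\E|\mathcal L_0\setminus\hat S|=\tfrac1r\,\E|\mathcal L\setminus\hat S|=o_\eps(pN).
\]
We have $\mathcal L_0\subseteq K$, and $|\mathcal L_0|=(1+o(1))pN/2$ with probability $1-o(1)$.
By Markov's inequality, with probability at least $0.9$ the set $K'=K\cap\hat S$ has size at least $pN/4=\lambda\sqrt n/8$.

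Let $u=\one_{K'}/\sqrt{|K'|}$.
The rows in $K$ contribute at least $(1-o(1))|K||K'|/n\ge\lambda^2/8-o(1)$ to $\|Wu\|^2$.
The other rows of $W$ agree with those of the Wigner matrix $W^0$ that we had before planting.
By Lemma~\ref{lem:rip}, they contribute
\[
\|W^0u\|^2-\|(W^0u)_K\|^2\ge1-C\omega(\eps).
\]
Hence $\|W_{[n],\hat S}\|^2\ge1+\lambda^2/16$, and the test is correct with probability at least $0.9-o(1)$.
This contradicts Conjecture~\ref{conj:pc}.
\end{proof}

\appendix

\section{Statistics of clipped iterates and small submatrices}\label{app}

\begin{proof}[Proof of Corollary~\ref{cor:se}]
The functions $f_t$ and $g_t$ are bounded by $C(1+\|u\|)^k$, uniformly in $R$, and they agree on $[-R,R]^{t+1}$.
For polynomial denoisers, the same is true of $\partial_sf_t$ and $\partial_sg_t$.
If $C_R$ is large, then $\Pr[\|\gamma\|_\infty>R]\le\eps^{10}$.
By the Cauchy--Schwarz inequality,
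\[
\E(f_t-g_t)^2(\gamma)\le C\eps^5,\qquad|\E\,\partial_sg_t(\gamma)-B_{t,s}|\le C\eps^5.
\]
Also $\E|g_t(\gamma)|^{12}\le C$ and $\E|\partial_sg_t(\gamma)|^{4T}\le C$.
Now apply Fact~\ref{fact:se} to $(f_t-g_t)^2$ and to the bounded continuous functions $|g_t|^{12}$, $\partial_sg_t$ and $|\partial_sg_t|^{4T}$.
\end{proof}

The remaining proofs use three standard facts.
There are at most $e^{n\omega(\delta)^2}$ subsets of $[n]$ of size at most $\delta n$.
The unit sphere in $\R^d$ has a $\frac14$-net of size at most $9^d$.
The norm of a matrix is at most twice the maximum of its bilinear form over a pair of such nets.

\begin{proof}[Proof of Lemma~\ref{lem:hw}]
Condition on $X_{V,V}$.
The entries of $Z$ remain independent, centered and $\frac\sigma{\sqrt n}$-subgaussian.
For unit vectors $u,v\in\R^U$, the quantity $u^\top Z^\top AZv$ is a quadratic form in these entries, with mean $\langle u,v\rangle\tau(A)$.
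Its matrix is $uv^\top\otimes A$, which has operator norm $\|A\|$ and Frobenius norm at most $\sqrt n\|A\|$.
The Hanson--Wright inequality \cite[Theorem~1.1]{RV13} gives
\[
\Pr\big[\,|u^\top Z^\top AZv-\langle u,v\rangle\tau(A)|>s\|A\|\,\big]\le2e^{-cn\min(s,s^2)}.
\]
Take $s=C\omega(\delta)$ with $C$ large.
Since $\omega(\delta)\le1$, the bound is at most $2e^{-8n\omega(\delta)^2}$.
A union bound over at most $81^{\delta n}\le e^{5n\omega(\delta)^2}$ pairs of net points finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rip}]
After adjusting $C_0$, it is enough to treat the finitely many values $\delta=2^{-\ell}\ge\eps$.
For fixed unit vectors $u$ and $v$, the variable $u^\top Xv$ is $O(\sigma/\sqrt n)$-subgaussian.
So it exceeds $C\omega(\delta)$ in absolute value with probability at most $2e^{-8n\omega(\delta)^2}$.
A union bound over $I$, $J$ and the nets proves the first inequality.

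For the second, write $X_{[n],J}^\top X_{[n],J}=X_{J,J}^2+Z^\top Z$ with $Z=X_{J^c,J}$.
The first term has norm at most $C\omega(\delta)^2$.
Apply Lemma~\ref{lem:hw} with $U=J$ and $A=\Id$, and take a union bound over $J$.
This gives $\|Z^\top Z-(1-|J|/n)\Id\|\le C\omega(\delta)$.
Since $|J|/n\le\delta\le\omega(\delta)$, the inequality follows.
\end{proof}

\end{document}
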